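\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fg}{\widehat{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\I}{\mathcal I_k}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large A short determination of the associated varieties of\\ $L_k(sl_3)$ and $W_k(sl_3,f)$}
\end{center}
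\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Jiang and Song on the associated varieties of the simple affine vertex operator algebras $L_k(sl_3)$ at the non-admissible levels $k=-3+\frac{2}{2m+1}$, $m\geq 0$. We first show that two elementary symmetries force the Harish-Chandra polynomial of a singular vector to be an explicit product of linear factors. This leads to the classification of irreducible highest weight $L_k(sl_3)$-modules conjectured by Jiang and Song. We then read off the varieties of $L_k(sl_3)$ and of the simple $W$-algebras $W_k(sl_3,f)$. The proof needs no generators of the maximal ideal, no Kazhdan--Lusztig theory, and no PBW coefficients of a singular vector.
\end{abstract}

\section{Introduction}

To a vertex algebra $V$ one attaches the Poisson algebra $R_V=V/C_2(V)$ of Zhu \cite{Zhu96}, and the {\em associated variety} $X_V=\operatorname{Specm}R_V$ of Arakawa \cite{Ar12}. Let $\g$ be a simple Lie algebra with adjoint group $G$, and let $L_k(\g)=V^k(\g)/\I$ be the simple quotient of the universal affine vertex algebra of level $k$. Then $X_{L_k(\g)}$ is a closed $G$-stable cone in $\g^*\cong\g$. It is all of $\g$ when $V^k(\g)$ is simple, and the levels where this happens were found in \cite{GK07}. At admissible levels and at the critical level it is the closure of a nilpotent orbit, see \cite{Ar15}. For simply-laced $\g$ and rational levels above the critical one, a general answer is conjectured in \cite{SYZ26}.

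For $\g=sl_3$, the only levels not covered by the results above are
$$
k=-3+\frac{2}{2m+1},\qquad m\geq 0.
$$
They were settled by Jiang and Song \cite[Theorems 1.2 and 1.4]{JS24}; for $m=0$ see also \cite{AFK24}. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows (see Theorems \ref{t4.1} and \ref{t4.2}). Here $h_1-h_2=\diag(1,-2,1)$, $f_\theta=E_{31}$, and $\mathcal O_{\min}=G.f_\theta$.

\begin{theorem}\label{main1}
Let $k=-3+\frac{2}{2m+1}$.
\begin{enumerate}
\item If $m=0$, then
$X_{L_k(sl_3)}=\overline{G.\C^*(h_1-h_2)}=G.\C^*(h_1-h_2)\cup\overline{\mathcal O_{\min}}$.
This variety is irreducible of dimension $5$.
\item If $m\geq1$, then
$X_{L_k(sl_3)}=\overline{G.(\C^*(h_1-h_2)+f_\theta)}$.
This is the hypersurface of matrices with a repeated eigenvalue.
\end{enumerate}
\end{theorem}

The proof of (2) in \cite{JS24} has two stages. Generators of $\I$ are first transported from level $-1$, where they are known by \cite{AP08,AKMPP20}, using Kazhdan--Lusztig character formulas and Fiebig's equivalence \cite{Fi06}. The leading part of a generator is then found from a system of linear relations among its PBW coefficients. More recently, Adamovi\'c, Dai and Sun \cite{ADS26} have studied semisimple points of $X_{L_k(\g)}$ for all $\g$. They use the Casimir connection and parabolic Wakimoto modules, and they also compare levels by Fiebig's equivalence.

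We work at the given level throughout, and we determine the highest weight modules first. Let $L(\la)$ be the irreducible module of level $k$ whose top space has highest weight $\la$, and put $\la_i=\la(h_i)$. We obtain the following result (see Theorem \ref{t3.6}). It is Conjecture 4.11 of \cite{JS24}, where it is checked by computer for $m=1$; the case $m=0$ is in \cite{AP08}.

\begin{theorem}\label{main2}
Let $k=-3+\frac{2}{2m+1}$, $m\geq0$. Then $L(\la)$ is an $L_k(sl_3)$-module if and only if one of the numbers $\la_1$, $\la_2$, $\la_1+\la_2+1$ equals $-\frac{2j}{2m+1}$ for some $j\in\{0,1,\dots,2m\}$.
\end{theorem}

The idea is as follows. Put $q=2m+1$. The vacuum determinant gives a singular copy of $S^3\C^3$ in conformal weight $3q$. Its Harish-Chandra polynomial has degree at most $3q$, and it vanishes on the line $\la_2=0$ because $S^3\C^3$ does not occur in $\End(S^n\C^3)$. Two symmetries move this line to $3q$ lines, so the polynomial is known. The rest of $\I$ does not remove these lines: a relation that removed them would have highest weight $(a,a)$ with $a>0$, and such a weight lies on none of the lines. Theorem \ref{main1} follows by taking top-degree terms.

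Several ingredients have been used before. The classification of modules by Harish-Chandra polynomials of singular vectors goes back to \cite{AM95}; see also \cite{AP08}. The two symmetries are Li's spectral flow \cite{Li97} and the lemma of Duflo and Joseph \cite{Du77,Jo77}, which Arakawa \cite{Ar16} combined at admissible levels. The vacuum determinant is used in \cite{JS25} to find the lowest singular vectors in all simply-laced types. That the modules with top space $S^n\C^3$ are $L_k(sl_3)$-modules is known from conformal embeddings \cite[Theorem 8.2]{AMP23}; we prove it directly. Our contribution is the count of lines, which replaces the computation of the singular vector, and the argument with the weights $(a,a)$, which replaces the knowledge of generators of $\I$. The description of generators and the character formula in \cite[Theorem 1.1]{JS24} are neither used nor reproved here. For generators of $\I$ in general, see \cite{JSW26}.

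As in \cite[Theorems 1.6 and 1.7]{JS24}, Theorem \ref{main1} has a consequence for $W$-algebras (see Theorem \ref{t5.2} for the explicit matrices).

\begin{theorem}\label{main3}
Let $m\geq1$. Suppose that $f$ is minimal and $k+3=\frac2{2m+1}$, or that $f$ is regular and $k+3\in\{\frac2{2m+1},\frac{2m+1}2\}$. Then $X_{W_k(sl_3,f)}$ is the set of matrices in the Slodowy slice $\mathscr S_f$ with a repeated eigenvalue. Its dimension is $3$ in the first case and $1$ in the second, and $W_k(sl_3,f)$ is not quasi-lisse.
\end{theorem}

Section 2 fixes notation and states the results we quote. Theorems \ref{main2}, \ref{main1} and \ref{main3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

\subsection{Affine vertex algebras}

From now on $\g=sl_3=\n^-\oplus\h\oplus\n^+$, with the trace form, root system $\Delta$, Weyl group $W$, and Chevalley generators $e_i,h_i,f_i$ $(i=1,2)$. Unless stated otherwise,
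$$
q=2m+1,\qquad \kappa=k+3=\frac2q,\qquad V=V^k(\g)=\bigoplus_{d\geq0}V_d .
$$
We write a weight $\la\in\h^*$ as $(\la_1,\la_2)$, and set $\la_0=k-\la_1-\la_2$. Let $M(\la)$ be the Verma module of $\g$, with highest weight vector $v_\la$, and $E(\la)$ its irreducible quotient. Let $\widehat M(\la)$ and $L(\la)$ be the corresponding modules of level $k$ for $\fg=\g[t,t^{-1}]\oplus\C K$. For $n\in\Z_{\geq0}$ we have $E(n,0)=S^n\C^3$, and Pieri's rule gives
\begin{equation}\label{pieri}
\End E(n,0)\cong\bigoplus_{a=0}^nE(a,a).
\end{equation}

Put $x(n)=x\otimes t^n$ and $\fg_\pm=t^{\pm1}\g[t^{\pm1}]$. Since $\kappa\neq0$, the grading of $V$ is given by the Sugawara operator $L_0$, and the ideals of $V$ are its $\fg$-submodules. If a subspace $S\subset V$ is stable under $\g[t]$, the ideal it generates is $\langle S\rangle=U(\fg_-)S$.

Let $\bar v$ be the image of $v\in V$ in $R_V=S(\g)=\C[\g]$. Then $X_{L_k(\g)}$ is the common zero set of the $\bar v$ with $v\in\I$.

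\subsection{Zhu's algebra and characteristic varieties}

By \cite{FZ92}, Zhu's algebra of $V$ is $U(\g)$. The projection $v\mapsto[v]$ is a map of $\g$-modules, and it is given by
\begin{equation}\label{zhu}
[{\bf 1}]=1,\qquad [x(-n)v]=(-1)^{n-1}[v]\,x\qquad(x\in\g,\ n\geq1).
\end{equation}
For an ideal $N$ of $V$, set
$$
\cV(N)=\{\la\in\h^*\mid Y(v,z)=0\text{ on }L(\la)\text{ for all }v\in N\}.
$$
By \cite{Zhu96,FZ92}, $\la\in\cV(N)$ if and only if $[N]E(\la)=0$.

Let $f^A$ run over a PBW basis of $U(\n^-)$, with $f^0=1$, and let $|A|$ be the degree of $f^A$. For $v\in V$ write
\begin{equation}\label{pbw}
[v]\equiv\sum_Af^Ag_A\pmod{U(\g)\n^+},\qquad g_A\in S(\h)=\C[\h^*].
\end{equation}
We call $p_v=g_0$ the {\em Harish-Chandra polynomial} of $v$. It depends only on the weight zero component of $v$. If $v\in V_d$, then by (\ref{zhu}) the element $[v]$ has degree at most $d$, and its class in $S^d(\g)$ is $\bar v$. Thus $\deg g_A\leq d-|A|$. Let $g_A^{\rm top}$ be the component of $g_A$ of degree $d-|A|$. As linear functions on $\g$, the elements of $\n^+$ vanish on $\mathfrak b=\h\oplus\n^+$, and those of $\n^-$ vanish on $\h$. Therefore
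\begin{equation}\label{top}
\bar v|_{\mathfrak b}=\sum_Af^Ag_A^{\rm top},\qquad \bar v|_{\h}=p_v^{\rm top}.
\end{equation}

The next lemma is standard.

\begin{lem}\label{l2.1}
If $S\subset V$ is stable under $\g[t]$, then
$$
\cV(\langle S\rangle)=\{\la\mid [S]E(\la)=0\}=\{\la\mid p_v(\la)=0\text{ for all }v\in S\}.
$$
In particular, $\cV(N)$ is Zariski closed for every ideal $N$.
\end{lem}

\begin{proof}
By (\ref{zhu}), $[\langle S\rangle]=[S]U(\g)$, which gives the first equality. Since $[S]$ is $\operatorname{ad}\g$-stable, $[S]E(\la)=U(\n^-)[S]v_\la$ is a submodule of $E(\la)$. Its $\la$-weight space is spanned by the vectors $p_v(\la)v_\la$, $v\in S$. This gives the second equality.
\end{proof}

\subsection{The vacuum determinant}

The ideal $\I$ is the radical of the Shapovalov form on $V$. On the subspace $V_{d,\mu}\subset V_d$ of weight $\mu$, the determinant of this form in a PBW basis is a polynomial in the level. Let $o_{d,\mu}$ be its order of vanishing at $k$. Then $\I\cap V_{d,\mu}\neq0$ if and only if $o_{d,\mu}>0$. For an integral weight $\nu$, put
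$$
\chi(\nu)=\frac{\sum_{w\in W}(-1)^{l(w)}e^{w(\nu+\rho)}}{\sum_{w\in W}(-1)^{l(w)}e^{w\rho}} .
$$
We quote the determinant formula of Gorelik and Kac in the following form. The imaginary roots do not appear, since their factors vanish only at $\kappa=0$.

\begin{theorem}[\cite{GK07}]\label{GK}
For any level with $\kappa=k+3\neq0$,
$$
\sum_{d,\mu}o_{d,\mu}\,e^\mu z^d=\Big(\sum_{d,\mu}\dim V_{d,\mu}\,e^\mu z^d\Big)\sum_{(n,\al)}\chi(-r\al)\,z^{nr}.
$$
The last sum is over the pairs $(n,\al)\in\Z_{\geq1}\times\Delta$ for which $r=n\kappa+(\rho|\al)$ is a positive integer.
\end{theorem}

\section{Highest weight modules of $L_k(sl_3)$ for $k=-3+\frac{2}{2m+1}$, $m\geq0$}

\subsection{Two symmetries}

In this subsection $N$ is an arbitrary ideal of $V$. We describe a weight by the triple $(\la_0,\la_1,\la_2)$. The following lemma is known (see \cite{Li97,Jo77,Ar16}), and we include a proof.

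\begin{lem}\label{l3.1}
Let $\la\in\cV(N)$.
\begin{enumerate}
\item The cyclic permutations of $(\la_0,\la_1,\la_2)$ belong to $\cV(N)$.
\item If $\la_1\notin\Z_{\geq0}$, then $\cV(N)$ contains
$$
s_1\circ\la=\la-(\la_1+1)\al_1=(\la_0+\la_1+1,\ -\la_1-2,\ \la_2+\la_1+1).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Twisting $L(\la)$ by the rotation of the Dynkin diagram of $\fg$ gives the irreducible highest weight module with cyclically permuted labels. This rotation is the composite of conjugation by a cyclic permutation matrix $g$ and the spectral flow along a minuscule coweight $\varpi$. The first twist replaces $Y(v,z)$ by $Y(gv,z)$. By \cite{Li97}, the second replaces it by $Y(\Delta(\varpi,z)v,z)$, where
$$
\Delta(\varpi,z)=z^{\varpi(0)}\exp\Big(\sum_{n\geq1}\frac{\varpi(n)}{-n}(-z)^{-n}\Big).
$$
Both $g$ and the coefficients of $\Delta(\varpi,z)$ preserve $N$. Hence $N$ annihilates the twisted module.

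(2) Let $v\in N$ have weight zero. Modulo the left ideal generated by $e_2$ and $e_\theta$, the PBW theorem gives $[v]\equiv\sum_{r\geq0}f_1^re_1^r\,b_r$, with $b_r\in S(\h)$ and $b_0=p_v$. So $[v]$ acts on $f_1^nv_\la$ by the scalar
$$
\sum_{r\geq0}b_r(\la-n\al_1)\prod_{j=0}^{r-1}(n-j)(\la_1+1-n+j).
$$
As $\la_1\notin\Z_{\geq0}$, the vector $f_1^nv_\la$ is non-zero in $E(\la)$ for all $n\geq0$. Hence this polynomial in $n$ vanishes identically. At $n=\la_1+1$ only the term $r=0$ survives, and we get $p_v(s_1\circ\la)=0$. Now apply Lemma \ref{l2.1}.
\end{proof}

For $i=0,1,2$ and $c\in\C$, let $\ell_i(c)$ be the line $\la_i=c$ in $\h^*$. Put
$$
\cL=\bigcup_{i=0}^2\ \bigcup_{j=0}^{q-1}\ell_i(-j\kappa).
$$
This is a union of $3q$ distinct lines. Since $q\kappa=2$, the line $\ell_0(-j\kappa)$ has the equation
\begin{equation}\label{l0}
\la_1+\la_2+1=-(q-1-j)\kappa .
\end{equation}
Thus $\cL$ is the set of weights in Theorem \ref{main2}.

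\begin{lem}\label{l3.2}
If $[N]E(n,0)=0$ for all $n\in\Z_{\geq0}$, then $\cL\subset\cV(N)$.
\end{lem}

\begin{proof}
Let $C$ be the set of $c\in\C$ such that $\cV(N)$ contains one of the lines $\ell_i(c)$. By Lemma \ref{l3.1}(1), it then contains all three. Since $\cV(N)$ is closed, the hypothesis gives $0\in C$.

The map $\la\mapsto s_1\circ\la$ sends $\ell_2(c)$ to $\ell_0(\kappa-2-c)$, and $\ell_1(c)$ to $\ell_1(-2-c)$. Lemma \ref{l3.1}(2) applies to a dense subset of $\ell_2(c)$, and to all of $\ell_1(c)$ if $c<0$. Hence
$$
c\in C\ \Rightarrow\ \kappa-2-c\in C,\qquad\qquad c\in C,\ c<0\ \Rightarrow\ -2-c\in C .
$$
Suppose that $-j\kappa\in C$ with $0\leq j\leq q-2$. The first rule gives $(j+1)\kappa-2\in C$. This number is negative, so the second rule gives $-(j+1)\kappa\in C$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{l3.3}
If $N\neq0$, then $\cV(N)\neq\h^*$.
\end{lem}

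\begin{proof}
Suppose that $\widehat M(\la)$ has a singular vector whose weight is lower than the highest one by $n\delta+\gamma\neq0$, with $\gamma\in\h^*$. The Casimir operator gives $2n\kappa+2(\la+\rho|\gamma)=(\gamma|\gamma)$. As $\kappa\neq0$, this forces $\gamma\neq0$. So $\widehat M(\la)=L(\la)$ outside a countable union of lines.

Assume that $\cV(N)=\h^*$, and let $v\in N$. In a PBW basis of $\widehat M(\la)$, the matrix entries of the modes of $v$ are polynomials in $\la$. They vanish outside these lines, hence everywhere. So $Y(v,z)=0$ on $\widehat M(0)$ and on its quotient $V$. Then $v=v_{-1}{\bf 1}=0$.
\end{proof}

\subsection{A singular vector and its polynomial}

\begin{lem}\label{l3.4}
There is a $\g$-submodule $U\cong E(3,0)$ of $\I\cap V_{3q}$ with $\fg_+U=0$.
\end{lem}

\begin{proof}
We list the pairs $(n,\al)$ in Theorem \ref{GK} with $nr\leq3q$. Since $r$ is an integer and $q$ is odd, we have $n=jq$ and $r=2j+(\rho|\al)$, where $(\rho|\al)\in\{\pm1,\pm2\}$. If $j\geq2$, then $nr\geq4q$. So $j=1$, and two cases remain.

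If $\al=-\al_i$, then $r=1$. The weights $\rho+\al_1=(3,0)$ and $\rho+\al_2=(0,3)$ lie on walls, so $\chi(\al_i)=0$.

If $\al=\al_i$, then $r=3$. We have $s_2s_1(\rho-3\al_1)=(4,1)$, so $\chi(-3\al_1)=\operatorname{ch}E(3,0)$. Likewise $\chi(-3\al_2)=\operatorname{ch}E(0,3)$.

Therefore $\I\cap V_d=0$ for $d<3q$, and $\I\cap V_{3q}$ has the same set of weights as $E(3,0)\oplus E(0,3)$. The weight $(3,0)$ is maximal in this set, so a vector of that weight generates a copy $U$ of $E(3,0)$. Finally, $\fg_+U$ lies in $\I$ in degrees below $3q$, so it is zero.
\end{proof}

The zero weight space of $U\cong S^3\C^3$ is one-dimensional. Let $u$ be a vector spanning it.

\begin{prop}\label{p3.5}
We have $\cV(\langle U\rangle)=\cL$, and after rescaling $u$,
\begin{equation}\label{pu}
p_u(\la)=\prod_{j=0}^{q-1}(\la_1+j\kappa)(\la_2+j\kappa)(\la_1+\la_2+1+j\kappa).
\end{equation}
\end{prop}

\begin{proof}
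By Lemma \ref{l2.1}, $\cV(\langle U\rangle)$ is the zero set of $p_u$. So $p_u\neq0$ by Lemma \ref{l3.3}. By (\ref{pieri}), $E(3,0)$ does not occur in $\End E(n,0)$. Hence $[U]$, and with it $[\langle U\rangle]$, annihilates $E(n,0)$ for all $n\geq 0$. By Lemma \ref{l3.2}, $p_u$ vanishes on the $3q$ lines of $\cL$. Since $\deg p_u\leq3q$, it is a non-zero multiple of the product of their equations.
\end{proof}

\subsection{The classification}

It remains to pass from $\langle U\rangle$ to the whole maximal ideal.

\begin{theorem}\label{t3.6}
We have $\cV(\I)=\cL$.
\end{theorem}

\begin{proof}
Since $U\subset\I$, we have $\cV(\I)\subset\cL$. By Lemma \ref{l3.2}, it suffices to show that $[\I]E(n,0)=0$ for each $n\in\Z_{\geq0}$.

Let $\pi:V\to\End E(n,0)$ send $v$ to the action of $[v]$. This is a map of $\g$-modules. Its kernel contains $U$ by (\ref{pieri}), and is stable under $\fg_-$ by (\ref{zhu}). Suppose that $\pi(\I)\neq0$. Take the least $d$ with $\pi(\I\cap V_d)\neq0$, and an irreducible $\g$-submodule $U'\subset\I\cap V_d$ with $\pi(U')\neq0$. Then $d>0$, and $U'\cong E(a,a)$ for some $a\in\Z_{\geq0}$ by (\ref{pieri}).

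The subspace $S=U+\sum_{i<d}\I\cap V_i$ is stable under $\g[t]$, and $\pi(S)=0$. So the ideal $N=\langle S\rangle=U(\fg_-)S$ satisfies $\pi(N)=0$. Hence $U'$ embeds in $V/N$. Its image is killed by $\fg_+$, because $\fg_+U'\subset S$. It therefore generates a highest weight submodule of $V/N$, with irreducible quotient $L(a,a)$. The ideal $N$ annihilates $V/N$, and so also $L(a,a)$. As $U\subset N$, we conclude that $p_u(a,a)=0$.

If $a>0$, every factor of (\ref{pu}) is positive at $(a,a)$. So $a=0$. But then the image of $U'$ is killed by $\g[t]$, hence by the Sugawara operator $L_0$. This contradicts $d>0$.
\end{proof}

\section{Varieties of $L_k(sl_3)$ for $k=-3+\frac{2}{2m+1}$, $m\geq0$}

Write $X=X_{L_k(sl_3)}$. As a function on $\g$, the element $h_i$ is $x\mapsto x_{ii}-x_{i+1,i+1}$. By (\ref{top}) and (\ref{pu}),
\begin{equation}\label{symbol}
\bar u|_\h=\big(h_1h_2(h_1+h_2)\big)^{q}.
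\end{equation}
This recovers the formula of \cite[Lemma 4.7]{JS24}. In both cases below, (\ref{symbol}) gives the upper bound for $X$, and Theorem \ref{t3.6} gives the lower bound.

\subsection{The level $k=-1$}

\begin{theorem}\label{t4.1}
For $k=-1$,
$$
X=\overline{G.\C^*(h_1-h_2)}=G.\C^*(h_1-h_2)\cup\overline{\mathcal O_{\min}},
$$
and $X$ is irreducible of dimension $5$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of $x\in\g$ without a cyclic vector. It is the common zero set of the functions $F_\xi(x)=\det(\xi,x\xi,x^2\xi)$, $\xi\in\C^3$. A $3\times 3$ matrix has no cyclic vector exactly when it has an eigenspace of dimension at least $2$. So $y\mapsto y-\frac13\tr y$ is a bijection onto $Z$ from the irreducible $5$-dimensional variety of matrices of rank at most one. The dense subset $\tr y\neq0$ maps onto $G.\C^*(h_1-h_2)$, and its complement maps onto $\overline{\mathcal O_{\min}}$. It thus suffices to prove that $X=Z$.

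Identify $U$ with $S^3\C^3$. The rule $\xi^3\mapsto F_\xi$ defines an $SL_3$-equivariant map $F:U\to\C[\g]$. Any such map is determined by the restriction to $\h$ of the image of $u$, because functions of non-zero weight vanish on $\h$ and $G.\h$ is dense in $\g$. For $x=\diag(x_1,x_2,x_3)$ we have $F_\xi(x)=\xi_1\xi_2\xi_3\prod_{i<j}(x_j-x_i)$. Comparing with (\ref{symbol}) for $q=1$, we see that $F$ is a non-zero multiple of $v\mapsto\bar v$. Hence $X\subset Z$.

Conversely, let $v\in\I$ be homogeneous. By Theorem \ref{t3.6}, $p_v$ vanishes on $\ell_2(0)$. So $\bar v|_\h$ is divisible by $h_2$, by (\ref{top}). Thus $X$ contains the line $\C\diag(-2,1,1)$, which is conjugate to $\C(h_1-h_2)$. As $X$ is closed and $G$-stable, $Z\subset X$.
\end{proof}

\subsection{The levels $k=-3+\frac2{2m+1}$, $m\geq1$}

Let $D\subset\g$ be the set of matrices with a repeated eigenvalue, that is, the zero set of the discriminant.

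\begin{theorem}\label{t4.2}
For $m\geq1$, we have $X=D=\overline{G.(\C^*(h_1-h_2)+f_\theta)}$.
\end{theorem}

\begin{proof}
A matrix outside $D$ is conjugate to a diagonal matrix with distinct entries. By (\ref{symbol}), $\bar u$ does not vanish at such a diagonal matrix. Hence $X\subset D$.

For the converse, let $\mathfrak b_0=\{x\in\mathfrak b\mid x_{11}=x_{22}\}$, so that $D=G.\mathfrak b_0$. Take a homogeneous $v\in\I$ and expand $[v]$ as in (\ref{pbw}). Since $q\geq3$, the line $\ell_1(-\kappa)$ lies in $\cL=\cV(\I)$, and $\kappa\notin\Z$. If $\la\in\ell_1(-\kappa)$ and $\la_2\notin\Q$, then $(\la+\rho|\al)\notin\Z$ for every root $\al$, so $M(\la)=E(\la)$. For these $\la$ we obtain
$$
0=[v]v_\la=\sum_Ag_A(\la)f^Av_\la\qquad\text{in }M(\la).
$$
The vectors $f^Av_\la$ are linearly independent. Hence every $g_A$ is divisible by $h_1+\kappa$, and every $g_A^{\rm top}$ by $h_1$. By (\ref{top}), $\bar v$ vanishes on $\mathfrak b_0$. Thus $\mathfrak b_0\subset X$, and $D\subset X$.

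Finally, $G.(\C^*(h_1-h_2)+f_\theta)$ consists of the non-diagonalizable matrices with eigenvalues $\mu,\mu,-2\mu$ for some $\mu\neq0$. It lies in $D$, and it contains the dense subset $x_{11}x_{12}\neq0$ of $\mathfrak b_0$. So its closure is $D$.
\end{proof}

\section{Varieties of the simple $W$-algebras $W_k(sl_3,f)$}

Let $(e,h,f)$ be an $sl_2$-triple and $\mathscr S_f=f+\g^e$ its Slodowy slice. Let $H_f$ denote quantized Drinfeld--Sokolov reduction, and let $W_k(\g,f)$ be the simple quotient of $W^k(\g,f)=H_f(V^k(\g))$. A vertex algebra is {\em quasi-lisse} if its associated variety has finitely many symplectic leaves \cite{AK18}. We quote the following facts for $\g=sl_3$ and an arbitrary level $k\neq-3$.

\begin{theorem}\label{t5.1}
\begin{enumerate}
\item {\rm\cite{Ar15}} $X_{H_f(L_k(\g))}=X_{L_k(\g)}\cap\mathscr S_f$.
\item {\rm\cite{Ar05}, \cite[Theorem 9.1.4]{Ar07}} $H_f(L_k(\g))=W_k(\g,f)$ if $f$ is minimal and $k\notin\Z_{\geq0}$, or if $f$ is regular and $2k\notin\Z$.
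\item {\rm\cite{FF91,ACL19}} If $f$ is regular and $(k+3)(k'+3)=1$, then $W^k(\g,f)\cong W^{k'}(\g,f)$. In the Miura realization, this isomorphism is induced by a rescaling of the Heisenberg generators.
\end{enumerate}
\end{theorem}

For minimal $f$ we take $f=E_{31}$, $e=E_{13}$. For regular $f$ we take $f=2(E_{21}+E_{32})$, $e=E_{12}+E_{23}$.

\begin{theorem}\label{t5.2}
Let $m\geq1$.
\begin{enumerate}
\item If $f$ is minimal and $k+3=\frac2{2m+1}$, then
$$
X_{W_k(sl_3,f)}=\left\{\begin{bmatrix}a&b&3(\mu^2-a^2)\\0&-2a&c\\1&0&a\end{bmatrix}\ \middle|\
\begin{gathered}\mu,a,b,c\in\C,\\ bc=2(a-\mu)(2a+\mu)^2\end{gathered}\right\}.
$$
\item If $f$ is regular and $k+3=\frac2{2m+1}$ or $\frac{2m+1}2$, then
$$
X_{W_k(sl_3,f)}=\left\{\begin{bmatrix}0&\frac34\mu^2&\frac12\mu^3\\2&0&\frac34\mu^2\\0&2&0\end{bmatrix}\ \middle|\ \mu\in\C\right\}.
$$
\end{enumerate}
These varieties are equal to $D\cap\mathscr S_f$ and have dimensions $3$ and $1$, respectively. In neither case is $W_k(sl_3,f)$ quasi-lisse.
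\end{theorem}

\begin{proof}
For $k+3=\frac2{2m+1}$, Theorems \ref{t4.2} and \ref{t5.1}(1),(2) give $X_{W_k(sl_3,f)}=D\cap\mathscr S_f$. For regular $f$, the isomorphism in Theorem \ref{t5.1}(3) acts on $\mathscr S_f\cong\h/W$ by a dilation of $\h$. It preserves the zero set of the discriminant, so the same equality holds for $k+3=\frac{2m+1}2$.

The two slices have dimensions $4$ and $2$, and consist of the matrices
$$
\begin{bmatrix}a&b&d\\0&-2a&c\\1&0&a\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}0&a&b\\2&0&a\\0&2&0\end{bmatrix}.
$$
Their characteristic polynomials are $s^3-(3a^2+d)s+2a^3-2ad-bc$ and $s^3-4as-4b$. Equating the first to $(s-\mu)^2(s+2\mu)$ and the second to $(s+\mu)^2(s-2\mu)$ gives the displayed sets. Each is a hypersurface in its slice, which gives the dimensions.

The function $\tr x^2$ is Poisson central, so it is constant on each symplectic leaf. On $D\cap\mathscr S_f$ it equals $6\mu^2$ and takes infinitely many values. Hence there are infinitely many leaves.
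\end{proof}

\end{document}
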